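# Motivic rationality for nested Hilbert and Quot schemes on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasola, Graffeo, Lewański and Ricolfi proved that the series of Euler characteristics of punctual nested Hilbert schemes of a surface, with fixed gaps, is a rational multiple of Euler's product. They asked for a motivic refinement. We prove one in the unlocalised Grothendieck ring of varieties, for all gaps and all ranks, with a sharp degree bound. We also prove that their motivic formulas for the nestings $(2,n)$ and $(3,n)$ have an analogue for every nesting with one varying step. Finally, we relate the two-step schemes to commuting triangular matrices, which gives their eventual dimension and a link to Higman's conjecture.

## 1. Introduction

Let $(S,p)$ be a smooth pointed complex surface, with completed local ring $R=\mathbb C[[x,y]]$. Write $K_0=K_0(\mathrm{Var}_{\mathbb C})$, $\mathbb L=[\mathbb A^1]$ and $(z)_m=\prod_{j=1}^m(1-z^j)$, where $m=\infty$ is allowed.

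Fix $r\ge1$ and $\mathbf k=(k_1,\dots,k_s)\in\mathbb Z_{\ge0}^s$, and put $K=\sum k_j$. The punctual nested Quot scheme $Q_r(n;\mathbf k)$ parametrises chains of submodules
$$R^r\supset E^0\supset\dots\supset E^s,\qquad \dim R^r/E^0=n,\qquad \dim E^{j-1}/E^j=k_j.$$
For $r=1$ it is the punctual nested Hilbert scheme $S_p^{[n,n+k_1,\dots,n+K]}$. Put
$$F_{r,\mathbf k}(t)=\sum_{n\ge0}[Q_r(n;\mathbf k)]\,t^n,\qquad Z_r=F_{r,\emptyset}.$$

### Previous results

* One has $Z_r(t)=\prod_{j\ge1}\prod_{i=1}^r(1-\mathbb L^{rj-i}t^j)^{-1}$. See [ES, Gö] for $r=1$ and [Mo] in general.
* In rank one, $F_{1,\mathbf k}$ is known for $\mathbf k=(1)$ by Cheah and Göttsche [Ch, Gö], and for $\mathbf k=(1,1),(2)$ by Boccalini [Bo].
* Fasola, Graffeo, Lewański and Ricolfi [FGLR, Theorem B] treated all $\mathbf k$ at the level of Euler characteristics. They showed that $(t)_K\,\chi(F_{1,\mathbf k})/\chi(Z_1)$ is a polynomial of degree at most $\frac54K^2-2K+1$, and asked for a motivic refinement. In higher rank their Theorem C gives denominators with repeated factors, such as $\prod_j(1-t^j)^{\min(r,\lfloor K/j\rfloor)}$, and no degree bound.
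* For $a=2,3$, [FGLR, Theorem A] computes $\sum_n[S_p^{[a,n]}]t^n$. It equals $[S_p^{[a]}]Z_1(t)$ minus a polynomial divided by $(\mathbb Lt)_{a-1}$.
* Bulois and Evain [BE] found the components of $S_p^{[2,n]}$ and $S_p^{[n,n+2]}$. Boos and Bulois [BB] obtained dimension results from their classification of parabolic actions with finitely many nilpotent orbits.

I know of no earlier motivic rationality result for $F_{r,\mathbf k}/Z_r$ with $K\ge3$.

### New results

**Theorem 1.** *For all $r$ and $\mathbf k$ there is a polynomial $P_{r,\mathbf k}\in K_0[t]$ such that*
$$F_{r,\mathbf k}(t)=Z_r(t)\,\frac{P_{r,\mathbf k}(t)}{\prod_{j=1}^K(1-\mathbb L^{rj}t^j)},\qquad \deg P_{r,\mathbf k}\le\binom K2 .$$
*For $\mathbf k=(K)$, the coefficient of $t^{\binom K2}$ in $P_{r,\mathbf k}$ has Euler characteristic $(-1)^K[v^K]\,(v)_\infty^r$. Hence the bound is attained for $r=1$ whenever $K$ is a generalised pentagonal number, and for every $K$ once $r$ is large.*

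Thus the classes with $n\le\binom K2$ determine all the others. Even for Euler characteristics, Theorem 1 improves the degree bound and the higher rank denominators of [FGLR].

**Theorem 2.** *Let $1\le a_1\le\dots\le a_m=a$, and let $\mathbf k$ be arbitrary, possibly empty. There is $B\in K_0[t]$, of degree at most $\max(a,K)\binom a2$, such that*
$$\sum_{n\ge a}\big[S_p^{[a_1,\dots,a_m,n,n+k_1,\dots,n+K]}\big]t^n=\big[S_p^{[a_1,\dots,a_m]}\big]F_{1,\mathbf k}(t)-\frac{B(t)}{\prod_{j=1}^{a-1}(1-\mathbb L^jt^j)}.$$

For $D\ge1$, let $\mathcal C_D$ be the variety of commuting pairs of strictly upper triangular $D\times D$ matrices. Put $\delta_D=\dim\mathcal C_D-\binom D2$, and let $c_D$ be the number of components of $\mathcal C_D$ of maximal dimension.

**Theorem 3.**

(a) *In $K_0[\mathbb L^{-1}]$ one has $P_{1,(D)}(\mathbb L^{-1})=\mathbb L^{-\binom D2}[\mathcal C_D]$.*

(b) *For all $n$, $\dim S_p^{[n,n+D]}\le n+\delta_D$. The number $\nu_D(n)$ of components of dimension $n+\delta_D$ is a quasi-polynomial in $n\ge0$, and*
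$$\nu_D(n)=\frac{c_D}{D!\,(D-1)!}\,n^{D-1}+O(n^{D-2}).$$
*In particular $\dim S_p^{[n,n+D]}=n+\delta_D$ for large $n$.*

(c) *Let $N_n(q)$ count the pairs of ideals $I\supset I'$ of $\mathbb F_q[[x,y]]$ of colengths $n$ and $n+D$. Suppose $N_n(q)$ is given by a polynomial in $\mathbb Z[q]$ for each $n\le\binom D2$. Then so is the number of conjugacy classes of the unitriangular group $\mathrm{UT}_D(\mathbb F_q)$.*

The conclusion of (c) is Higman's conjecture [Hi] for $\mathrm{UT}_D$. We do not claim that the numerators above lie in $\mathbb Z[\mathbb L,t]$ in general.

We follow [FGLR] in sorting nested partitions by their skew diagram. We also use the Hilbert–Burch cells of Ellingsrud–Strømme and Conca–Valla [ES, CV], and Yoshioka's device of factoring a series through reflexive hulls [Yo]. The main new step is Proposition 7. It shows that, on a suitable auxiliary moduli space, the class of a stratum depends only on its skew diagrams, up to an explicit power of $\mathbb L$.

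## 2. Skew diagrams

Write partitions as $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$. Row $h$ consists of the boxes $x^ay^h$ with $0\le a<\lambda_h$. The differences $e_h=\lambda_{h-1}-\lambda_h$, for $h\ge1$, are arbitrary nonnegative integers, almost all zero, and $|\lambda|=\sum he_h$.

A *chain* is a sequence of partitions $\lambda=\lambda^0\subset\dots\subset\lambda^s=\mu$. Label the boxes of $\lambda^j/\lambda^{j-1}$ by $j$. The *type* $\tau$ of the chain is the list of labelled edge-connected components of $\mu/\lambda$, each taken up to translation, in order of increasing row index. There are finitely many types with a given number $|\tau|$ of boxes. Define
$$G_\tau(z)=(z)_\infty\sum_{\text{chains of type }\tau}z^{|\lambda|}.$$
For the empty type, $G_\tau=1$.

**Lemma 4.** *Suppose $\tau$ has $\rho$ components.*

(a) *$(z)_{|\tau|}G_\tau(z)\in\mathbb Z[z]$, and $G_\tau$ has a pole of order at most $\rho$ at $z=1$.*

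(b) *As $z\to\infty$, the function $z^{|\tau|}G_\tau(z)$ tends to $(-1)^\rho$ if within each component all rows end in the same column. Otherwise it tends to $0$.*

*Proof.* Consider a component $\gamma$ with row lengths $d_0,\dots,d_{\ell-1}$. Put $\sigma_0=d_0$. For $i\ge1$, suppose row $i$ starts $\sigma_i\ge0$ columns to the left of row $i-1$. Consecutive rows share a column, and their right ends move weakly left. Hence
$$\sigma_i+1\le d_i\quad(i\ge1),\qquad d_i\le\sigma_0+\dots+\sigma_i\quad(i\ge0).\tag{1}$$

A chain of type $\tau=(\gamma_1,\dots,\gamma_\rho)$ is determined by $\lambda$ and the first rows $h_j$ of its components. These satisfy $h_1\ge0$ and $h_{j+1}\ge h_j+\ell_j$. A component placed in rows $h,\dots,h+\ell-1$ imposes exactly the following conditions on $\lambda$:
$$e_h\ge\sigma_0\quad(\text{void if }h=0),\qquad e_{h+i}=\sigma_i\quad(1\le i<\ell).$$
The first says that $\mu_h\le\lambda_{h-1}$, so that a new component starts in row $h$. Summing over the independent variables $e_h$ gives
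$$G_\tau(z)=\sum_{g\in\mathbb Z_{\ge0}^\rho}\ \prod_{j=1}^\rho p_{\gamma_j}(z^{h_j}),\qquad h_j=\sum_{i<j}\ell_i+\sum_{i\le j}g_i,\tag{2}$$
where
$$p_\gamma(w)=w^{\sigma_0}\prod_{i=1}^{\ell-1}(z^iw)^{\sigma_i}(1-z^iw).$$

By (1), only powers $w^\beta$ with $1\le\beta\le|\gamma|$ occur in $p_\gamma$. Choose such a power $\beta_j$ in each factor of (2). The resulting contribution is a polynomial in $z$ times
$$\prod_{j=1}^\rho\big(1-z^{\beta_j+\dots+\beta_\rho}\big)^{-1}.$$
The $\rho$ exponents are distinct integers between $1$ and $|\tau|$. This proves (a).

For (b) we use the standard reciprocity argument. Expanding each factor at infinity by $(1-z^b)^{-1}=-\sum_{g<0}z^{gb}$ gives
$$G_\tau(z)=(-1)^\rho\sum_{g\in\mathbb Z_{<0}^\rho}\ \prod_jp_{\gamma_j}(z^{h_j})\quad\text{in }\mathbb Z((z^{-1})).$$
Now $p_\gamma(z^h)=0$ for $-\ell<h<0$. In a nonzero term, $h_1=g_1<0$ therefore forces $h_1\le-\ell_1$. Then $h_2=h_1+\ell_1+g_2<0$ forces $h_2\le-\ell_2$, and so on.

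For $h\le-\ell$, the Laurent polynomial $p_\gamma(z^h)$ is monic of degree
$$\sum_i(h+i)\sigma_i\le-\sum_i(\sigma_0+\dots+\sigma_i)\le-|\gamma|.$$
Equality holds throughout exactly when $h=-\ell$ and all rows of $\gamma$ end in the same column. The choice $h_j=-\ell_j$ for all $j$ does occur, at $g_j=-\ell_j$. This proves (b). ∎

## 3. Two geometric tools

Varieties are reduced but may be reducible. We use three standard facts, valid over any field of characteristic zero.

1. A bijection on geometric points between constructible sets preserves classes, provided its graph is constructible.
2. Suppose a map $X\to Y$ has constructible graph, and its fibre over every point $y$, closed or not, has class $\mathbb L^d$ in $K_0(\mathrm{Var}_{\kappa(y)})$. Then $[X]=\mathbb L^d[Y]$. This follows from spreading out and Noetherian induction; see [NS].
3. If a unipotent group $U$ acts on a variety $W$, some dense invariant open subset has a geometric quotient admitting a section [Ro].

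By Fact 3 and Noetherian induction, $W$ has a constructible *transversal*, meeting each geometric orbit exactly once. By Fact 1 its class does not depend on the choice. Denote this class by $[W/U]$.

A *tower of height $\alpha$* over a $U$-variety $V$ is a finite composite $W\to V$ of equivariant morphisms with the following properties. At each stage, the fibres over field-valued points are affine spaces of a constant dimension. The group $U$ maps fibres to fibres by affine maps. The dimensions of the stages add up to $\alpha$.

The next lemma lets us avoid inverting $\mathbb L$.

**Lemma 5.** *Let $W,W'$ be towers over $V$ of heights $\alpha\ge\alpha'$. If the unipotent group $U$ acts on both with trivial stabilisers, then $[W/U]=\mathbb L^{\alpha-\alpha'}[W'/U]$.*

*Proof.* First let $V$ be a point, over any field of characteristic zero. Then $\dim U\le\alpha$, and we claim that $[W/U]=\mathbb L^{\alpha-\dim U}$. We use induction on $\alpha$, the case $\alpha=0$ being trivial.

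The first stage of positive dimension is an affine space with an affine action of $U$. Since $U$ is unipotent, it carries a nonconstant affine function $\xi$ with invariant linear part. So $\xi(gw)=\xi(w)+\psi(g)$ for a homomorphism $\psi:U\to\mathbb G_a$. The level sets of $\xi$ in $W$ are towers of height $\alpha-1$ for $\ker\psi$.

If $\psi\ne0$, then $[W/U]=[\xi^{-1}(0)/\ker\psi]$, and induction applies. If $\psi=0$, apply induction to every fibre of $\xi$ and use Fact 2. This proves the claim.

In general, choose a transversal $\Sigma\subset V$, and let $\Sigma_j$ be the part where the stabiliser $U_v$ has dimension $j$. A transversal in $W$ maps constructibly to $\Sigma$. Its fibre over $v$ is in constructible bijection with a transversal for $U_v$ in $W_v$. By the claim and Fact 2,
$$[W/U]=\sum_j[\Sigma_j]\,\mathbb L^{\alpha-j}.$$
The same holds for $W'$, and $\Sigma_j$ is empty for $j>\alpha'$. The lemma follows. ∎

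Next let $\Bbbk$ be any field, $O=\Bbbk[[x]]$ and $A=O[y]$. For an ideal $I\subset A$ of finite colength, let $I_{\le h}$ consist of its elements of $y$-degree at most $h$. Their coefficients of $y^h$ form an ideal $x^{\lambda_h}O$. This defines a partition $\lambda$ of the colength of $I$.

**Lemma 6** (cf. [ES, CV]). *The ideals with partition $\lambda$ correspond bijectively to families of polynomials $c_{lh}\in\Bbbk[x]$, for $0\le l<h$, with $\deg c_{lh}<e_h$. The ideal has the $O$-basis $f_0=x^{\lambda_0},f_1,f_2,\dots$ determined by*
$$yf_{h-1}=x^{e_h}f_h+\sum_{l<h}c_{lh}f_l.\tag{3}$$

*Proof.* Given the $c_{lh}$, the solution of (3) is
$$f_h=x^{\lambda_h}g_h,\qquad g_0=1,\qquad g_h=yg_{h-1}-\sum_{l<h}c_{lh}\,x^{\lambda_l-\lambda_{h-1}}g_l.\tag{4}$$
Each $g_h$ is monic of degree $h$ in $y$. By (3), the $O$-span of the $f_h$ is an ideal, and its partition is $\lambda$.

Conversely, let $I$ be given and suppose $f_0,\dots,f_{h-1}$ have been found. Any $f_h\in I_{\le h}$ with leading coefficient $x^{\lambda_h}$ satisfies (3) with some $c_{lh}\in O$. Adding $\sum_{l<h} b_lf_l$ to $f_h$ changes $c_{lh}$ by $-x^{e_h}b_l$. So exactly one choice satisfies the degree bounds. ∎

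These ideals form a flat family over $\mathbb A^{|\lambda|}$, since the boxes of $\lambda$ are a basis of every $A/I$.

## 4. Proof of Theorem 1

### 4.1. An auxiliary moduli space

The varieties $Q_r(n;\mathbf k)$ do not depend on the surface. Take $S=C\times\mathbb P^1$ and $p=(o,0)$, where $(C,o)$ is an elliptic curve. Let $x$ be a local parameter at $o$, and $y$ the coordinate on $\mathbb A^1\subset\mathbb P^1$. Ideals of finite colength in $A=\mathbb C[[x]][y]$ then correspond to finite subschemes of $S$ supported on $\{o\}\times\mathbb A^1$.

Let $L_1,\dots,L_r$ be pullbacks of pairwise nonisomorphic line bundles of degree zero on $C$, trivialised near $o$. For $i\ne j$, all cohomology of $L_jL_i^{-1}$ vanishes. Hence, for ideals $I,I'$ of colengths $n,n'$ and $i\neq j$,
$$\operatorname{Hom}(IL_i,I'L_j)=\operatorname{Ext}^2(IL_i,I'L_j)=0,\qquad\dim\operatorname{Ext}^1(IL_i,I'L_j)=n+n'.\tag{5}$$
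Indeed, the first group embeds in $H^0(L_jL_i^{-1})=0$. The second is dual to a subspace of $H^0(L_iL_j^{-1}\omega_S)=0$. Riemann–Roch then gives the third.

Let $\mathcal E_n$ parametrise sheaves $E$ on $S$ equipped with a filtration and isomorphisms
$$0=E_0\subset\dots\subset E_r=E,\qquad E_i/E_{i-1}\cong I_iL_i,$$
where the $I_i\subset A$ are ideals whose colengths $n_i$ add up to $n$. By (5), these objects have no nontrivial automorphisms. Also by (5), the spaces $\operatorname{Ext}^1(I_iL_i,E_{i-1})$ form vector bundles carrying universal extensions [La]. So $\mathcal E_n$ is a variety, obtained from the spaces of tuples $(I_i)$ by successive vector bundles. For $r=1$ it is simply the variety of ideals of colength $n$ in $A$.

Let $\mathcal E_{n,\mathbf k}$ parametrise an object $E$ of $\mathcal E_n$ together with subsheaves $E=E^0\supset\dots\supset E^s$, where $E^{j-1}/E^j$ has length $k_j$ and is supported at $p$. Let $\mathcal E_n^\circ\subset\mathcal E_n$ be the open set where $E$ is locally free at $p$. We claim that
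$$\sum_n[\mathcal E_{n,\mathbf k}]t^n=\Big(\sum_n[\mathcal E_n^\circ]t^n\Big)F_{r,\mathbf k}(t).\tag{6}$$

Let $E^+$ agree with $E^{\vee\vee}$ near $p$ and with $E$ elsewhere. It is locally free at $p$. Give it the saturation of the filtration of $E$. The $i$-th graded piece is torsion free and contains $I_iL_i$ with finite colength, so it is canonically $I_i^+L_i$ for an ideal $I_i^+\supset I_i$. Thus $E^+\in\mathcal E^\circ_{n-m}$, where $m$ is the length of $E^+/E$.

Conversely, take $E^+\in\mathcal E^\circ_{n-m}$ and a subsheaf whose quotient has length $m$ and is supported at $p$. With the induced filtration, this subsheaf is an object of $\mathcal E_n$. The two constructions are inverse, and they are constructible by generic flatness.

So $\mathcal E_{n,\mathbf k}$ is in constructible bijection with a disjoint union of relative punctual nested Quot schemes over the $\mathcal E^\circ_{n-m}$. Each of these is Zariski locally trivial with fibre $Q_r(m;\mathbf k)$, by local freeness at $p$. This proves (6). The first factor in (6) is invertible, because $\mathcal E_0^\circ$ is a point.

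### 4.2. The strata

Restrict all sheaves to $\operatorname{Spec}A$. Let $E_{i,h}\subset E_i$ be the preimage of $(I_i)_{\le h}$. These $O$-submodules filter $E$, with the pairs $(i,h)$ ordered lexicographically. We write $\operatorname{gr}$ for the associated graded of this filtration and of the filtrations it induces.

The images of $E^j\cap E_i$ in $I_i$, for $j=0,\dots,s$, are nested ideals. Their partitions form a chain. So each point of $\mathcal E_{n,\mathbf k}$ determines an $r$-tuple of chains. Its initial partitions have total size $n$, and the label $j$ occurs $k_j$ times in total. This divides $\mathcal E_{n,\mathbf k}$ into constructible *strata*, indexed by all such tuples.

**Proposition 7.** *Let $\mathcal X\subset\mathcal E_{n,\mathbf k}$ and $\mathcal X'\subset\mathcal E_{n',\mathbf k}$ be strata with the same tuple of types $\boldsymbol\tau=(\tau_1,\dots,\tau_r)$. If $n\ge n'$, then $[\mathcal X]=\mathbb L^{r(n-n')}[\mathcal X']$.*

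*Proof.* **Step 1: a variety attached to $\boldsymbol\tau$.** Let $T$ be the vector space whose basis is the set of boxes of the $r$ skew diagrams. Order the rows first by diagram and then by row index. Define the following subspaces:

* $T^j$ is spanned by the boxes with label greater than $j$;
* $T_i$ is spanned by the first $i$ diagrams;
* $T_{i,h}$ is spanned by $T_{i-1}$ and the rows of index at most $h$ of diagram $i$.

Let $X_0$ and $Y_0$ multiply a box by $x$ and $y$ respectively, giving zero if the result leaves its skew diagram.

Let $V_{\boldsymbol\tau}$ be the variety of pairs $(X,Y)$ of commuting nilpotent operators on $T$ that preserve every $T^j$ and satisfy, for every box $b$:

* $(X-X_0)b$ is a combination of boxes in earlier rows;
* $(Y-Y_0)b$ is a combination of boxes in the same or earlier rows.

Let $U_{\boldsymbol\tau}$ be the group of operators $g$ that preserve every $T^j$ and for which each $(g-1)b$ is a combination of boxes in earlier rows. This group is unipotent. It acts on $V_{\boldsymbol\tau}$ by conjugation, since $X_0$ preserves rows and $Y_0$ advances by one row. Both $V_{\boldsymbol\tau}$ and $U_{\boldsymbol\tau}$ depend only on $\boldsymbol\tau$.

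A point of $V_{\boldsymbol\tau}$ makes $T$ a sheaf supported at $p$, with subsheaves $T^j$ and $T_i$.

**Step 2: the stratum as an orbit space.** Let $W$ parametrise triples consisting of:

* a point $(X,Y)\in V_{\boldsymbol\tau}$;
* an object $E\in\mathcal E_n$ whose ideals $I_i$ have the partitions prescribed by $\mathcal X$;
* a homomorphism $\phi:E\to T$ with $\phi(E_{i,h})\subset T_{i,h}$, such that $\operatorname{gr}\phi$ is the canonical map.

Here the canonical map, in row $h$ of a diagram $\mu/\lambda$, is $x^{\lambda_h}O\to x^{\lambda_h}O/x^{\mu_h}O$.

By induction along the filtration, $\phi(E_{i,h})=T_{i,h}$. Consequently $\phi$ is surjective, and
$$\operatorname{gr}\phi^{-1}(T^j)=(\operatorname{gr}\phi)^{-1}(\operatorname{gr}T^j).$$
So setting $E^j=\phi^{-1}(T^j)$ defines a map $W\to\mathcal X$.

This map is onto. For a point of $\mathcal X$, the boxes form a basis of $\operatorname{gr}(E/E^s)$. Lift each box with label $j$ to an element of $E^{j-1}/E^s$ in the corresponding filtration step. This identifies $E/E^s$ with $T$, and multiplication by $x,y$ becomes a point of $V_{\boldsymbol\tau}$.

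Two points of $W$ have the same image exactly when they differ by an automorphism of $T$ that preserves the $T^j$ and $T_{i,h}$ and is the identity on $\operatorname{gr}T$. These automorphisms form $U_{\boldsymbol\tau}$. Stabilisers are trivial, as $\phi$ is surjective. Therefore $[\mathcal X]=[W/U_{\boldsymbol\tau}]$.

We now show that $W$ is a tower over $V_{\boldsymbol\tau}$.

**Step 3: choosing the ideals.** Fix $(X,Y)$ and $i$. Put $\bar T=T_i/T_{i-1}$ and $\bar T_h=T_{i,h}/T_{i-1}$. Let $b_h$ be the first box of row $h$ of diagram $i$, or zero if that row is empty.

By Lemma 6, choosing $I_i$ and the induced map $\bar\phi_i:I_i\to\bar T$ means choosing the $c_{lh}$ and the vectors $m_h=\bar\phi_i(f_h)$. They must satisfy $m_0=b_0$, $m_h\in b_h+\bar T_{h-1}$, and the images of the relations (3). Write $m_h=b_h+v$. Given the earlier choices, the condition at stage $h\geq1$ is
$$X^{e_h}v+\sum_{l<h}c_{lh}(X)m_l=Ym_{h-1}-X^{e_h}b_h.\tag{7}$$

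The right side lies in $\bar T_{h-1}$, because modulo that subspace it equals $Y_0b_{h-1}-X_0^{e_h}b_h=0$. This last equality also holds if row $h-1$ is empty, since row $h$ then has at most $e_h$ boxes.

The left side is a linear map $\bar T_{h-1}\oplus\mathbb C^{he_h}\to\bar T_{h-1}$ in the unknowns $(v,c_{\bullet h})$. It is surjective, because $m_0,\dots,m_{h-1}$ generate $\bar T_{h-1}$ over $\mathbb C[X]$.

So the solutions of (7) form an affine space of dimension $he_h$, whatever the earlier choices were. For large $h$ there is nothing to choose. The group acts by $(c,m_h)\mapsto(c,gm_h)$, which is affine. Over all $h$ and $i$, these stages have total height $n$.

**Step 4: choosing the extensions.** Suppose $E_{i-1}$ and the surjection $\phi_{i-1}:E_{i-1}\to T_{i-1}$ have been chosen. Put $N=\ker\phi_{i-1}$ and $J=I_iL_i$. We must choose an extension $E_i$ of $J$ by $E_{i-1}$, and a map $\phi_i:E_i\to T_i$ that extends $\phi_{i-1}$ and induces $\bar\phi_i$.

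The sheaf $N$ has a filtration with quotients $(\ker\bar\phi_j)L_j$ for $j<i$, and $\ker\bar\phi_j$ has colength $n_j+|\tau_j|$. By (5),
$$\dim\operatorname{Ext}^1(J,N)=\sum_{j<i}(n_i+n_j+|\tau_j|),$$
and there is an exact sequence
$$0\to\operatorname{Hom}(J,T_{i-1})\to\operatorname{Ext}^1(J,N)\to\operatorname{Ext}^1(J,E_{i-1})\to\operatorname{Ext}^1(J,T_{i-1})\to0.$$

A map $\phi_i$ exists exactly when the class of $E_i$ maps to the pullback along $\bar\phi_i$ of the class of $T_i$. When such maps exist, they form a torsor under $\operatorname{Hom}(J,T_{i-1})$.

An extension of $J$ by $N$ pushes out to an extension by $E_{i-1}$, equipped with a map to $T_{i-1}$ extending $\phi_{i-1}$. So $\operatorname{Ext}^1(J,N)$ acts on the pairs $(E_i,\phi_i)$ by Baer sum. By the exact sequence, such pairs exist and the action is simply transitive. They therefore form an affine space. Composing with $g\in U_{\boldsymbol\tau}$ leaves $N$ unchanged and commutes with this action, so $g$ acts affinely.

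Steps 3 and 4 hold over every extension field of $\mathbb C$. They show that $W$ is a tower over $V_{\boldsymbol\tau}$ of height
$$n+\sum_{j<i}(n_i+n_j+|\tau_j|)=rn+\sum_j(r-j)|\tau_j|.\tag{8}$$
The last sum depends only on $\boldsymbol\tau$. Lemma 5 now proves the proposition. ∎

### 4.3. Summation

Put $u=\mathbb L^rt$. For $\mathbf k=\emptyset$, both $V_{\boldsymbol\tau}$ and $U_{\boldsymbol\tau}$ are points, and every stratum has class $\mathbb L^{rn}$. The left side of (6) is then $(u)_\infty^{-r}$. Dividing (6) by this special case gives
$$F_{r,\mathbf k}/Z_r=(u)_\infty^r\sum_n[\mathcal E_{n,\mathbf k}]t^n.\tag{9}$$

For each $\boldsymbol\tau$, let $n_{\boldsymbol\tau}$ be the least $n$ for which it occurs. Let $\omega_{\boldsymbol\tau}\in K_0$ be the class of a stratum of type $\boldsymbol\tau$ with that $n$. Proposition 7 turns (9) into the finite sum
$$\frac{F_{r,\mathbf k}(t)}{Z_r(t)}=\sum_{\boldsymbol\tau}\omega_{\boldsymbol\tau}\,t^{n_{\boldsymbol\tau}}\Big(z^{-n_{\boldsymbol\tau}}\prod_{i=1}^rG_{\tau_i}(z)\Big)\Big|_{z=u}.\tag{10}$$
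The series in parentheses lies in $\mathbb Z[[z]]$, so no division by $\mathbb L$ occurs.

Gaussian multinomial coefficients are polynomials, so $\prod_i(z)_{|\tau_i|}$ divides $(z)_K$. By Lemma 4, $(z)_K\prod_iG_{\tau_i}(z)$ is therefore a polynomial of degree at most $\binom{K+1}2-K=\binom K2$. Together with (10), this proves the formula and the degree bound.

For sharpness, take $\mathbf k=(K)$. The torus fixed points of $Q_r(n;\mathbf k)$ are the $r$-tuples of chains. Hence
$$\chi(P_{r,(K)})=(t)_K\sum_{\boldsymbol\tau}\prod_iG_{\tau_i}(t).$$
A component whose rows all end in one column is a nonempty Ferrers diagram rotated by $180^\circ$. Such components have generating function $(v)_\infty^{-1}-1$. By Lemma 4(b), the coefficient of $t^{\binom K2}$ is
$$(-1)^K[v^K]\Big(\sum_{\rho\ge0}\big(1-(v)_\infty^{-1}\big)^\rho\Big)^r=(-1)^K[v^K]\,(v)_\infty^r.$$
For $r=1$, apply Euler's pentagonal number theorem. For fixed $K$, this coefficient is a polynomial of degree $K$ in $r$, so it is nonzero for large $r$. This completes the proof of Theorem 1. ∎

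## 5. Proof of Theorem 2

Consider a point of $S_p^{[a_1,\dots,a_m]}\times Q_1(n;\mathbf k)$. Let $J$ be the ideal of colength $a$ in the first flag, and $I$ the ideal of colength $n$ in the second. Let $\mathcal B_n$ be the locus where $I\not\subset J$. Its complement is the nested Hilbert scheme in the theorem, and is empty if $n<a$. Put $N=\max(a,K)$. We must show that
$$(\mathbb Lt)_{a-1}\sum_n[\mathcal B_n]t^n$$
is a polynomial of degree at most $N\binom a2$.

Let $\mathfrak m=(x,y)$. Since $\mathfrak m^a\subset J$, the ideal $I$ has order $d<a$ on $\mathcal B_n$. Fix pairwise nonproportional linear forms $x_1,\dots,x_a$. Some $x_i$ fails to divide the degree $d$ part of some element of $I$; take the least such $i$. The pair $(d,i)$ depends only on $I+\mathfrak m^a$. It suffices to treat each pair separately.

Fix $(d,i)$ and choose coordinates with $x=x_i$. Then $I+(x)=(x,y^d)$. Regard $I$ as an ideal of $A$. By (4), its partition has exactly $d$ nonzero parts. So in Lemma 6 we have $e_h=0$ for $h>d$.

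For any ideal $I\subset A$ with parameters $(e_h,c_{lh})$, let $\bar I$ be the ideal with parameters
$$\bar e_h=\min(e_h,N),\qquad \bar c_{lh}=c_{lh}\bmod x^N.$$
By (4), each $f_h$ is a universal polynomial in $y$, the $x^{e_j}$ and the $c_{lj}$. So $f_h\equiv\bar f_h$ modulo $x^N$. The relations (3) also agree modulo $x^N$. Hence
$$I+(x^N)=\bar I+(x^N),\qquad I/x^NI\cong\bar I/x^N\bar I\quad\text{via }f_h\mapsto\bar f_h.$$

The equality shows that $I$ is supported at the origin, has invariant $(d,i)$, and is not contained in $J$, if and only if the same holds for $\bar I$. The isomorphism identifies the flags below $I$ with those below $\bar I$, since $x^N$ kills every quotient of length at most $K$.

Let $\mathcal B(e)$ be the part of our locus with invariant $(d,i)$ and differences $e=(e_h)$. Recording the discarded coefficients of the $c_{lh}$ gives a constructible bijection
$$\mathcal B(e)\longrightarrow\mathcal B(\bar e)\times\mathbb A^{\sum_hh(e_h-\bar e_h)}.$$
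So the contribution of $(d,i)$ to the series is the finite sum
$$\sum_{\bar e\in\{0,\dots,N\}^{a-1}}[\mathcal B(\bar e)]\ t^{\sum h\bar e_h}\prod_{h:\ \bar e_h=N}\frac1{1-\mathbb L^ht^h}.$$
After multiplication by $(\mathbb Lt)_{a-1}$, each term is a polynomial of degree at most
$$\sum_{h=1}^{a-1}h\min(\bar e_h+1,N)\le N\binom a2.$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Take $r=1$ and $\mathbf k=(D)$. With the diagonal action, $V_\tau\times U_\tau$ is a tower over $V_\tau$ of height $\dim U_\tau$, with transversal $V_\tau\times\{1\}$. Compare it with $W$ using Lemma 5 and (8). In $K_0[\mathbb L^{-1}]$, a stratum of type $\tau$ in $\mathcal E_{n,(D)}$ then has class $\mathbb L^{n-\dim U_\tau}[V_\tau]$. Substituting $t=z/\mathbb L$ in (9) gives
$$\sum_n\mathbb L^{-n}[S_p^{[n,n+D]}]z^n=\prod_{j\ge1}\frac1{1-\mathbb L^{-1}z^j}\ \sum_{|\tau|=D}\frac{[V_\tau]}{\mathbb L^{\dim U_\tau}}\,G_\tau(z).\tag{11}$$

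**(a)** By Lemma 4(a), $(z)_DG_\tau(z)$ vanishes at $z=1$ unless $\tau$ is the type $\tau_0$ consisting of $D$ isolated boxes. For that type, (2) gives
$$G_{\tau_0}(z)=\sum_{0\le h_1<\dots<h_D}z^{h_1+\dots+h_D}=\frac{z^{\binom D2}}{(z)_D}.$$
For $\tau_0$ we have $X_0=Y_0=0$. The operator $X$ is strictly triangular, and $Y$ is triangular and nilpotent. So $V_{\tau_0}=\mathcal C_D$ and $U_{\tau_0}=\mathrm{UT}_D$. This proves (a).

**(b)** We first show that for every type $\tau$ with $D$ boxes,
$$\dim V_\tau-\dim U_\tau\le\delta_D.\tag{12}$$
Let $\mathfrak p$ be the algebra of operators preserving the row filtration of $T$. Its nilradical is $\mathfrak n=\operatorname{Lie}U_\tau$. Refine the filtration to a complete flag by ordering each row from right to left. Let $\mathfrak u\subset\mathfrak b$ be the strictly triangular and the triangular operators for this flag. Then $X_0+\mathfrak n\subset\mathfrak u$.

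Fix $X\in X_0+\mathfrak n$, and let $\mathfrak z$ be its centraliser in $\mathfrak p$. On each graded piece of the row filtration, $X$ is a single Jordan block. Hence $\mathfrak z\subset\mathfrak b$, and the nilpotent elements of $\mathfrak z$ form the vector space $\mathfrak z\cap\mathfrak u$.

The fibre of $V_\tau$ over $X$, if nonempty, lies in a coset $Y_1+\mathfrak z$. Its points $Y_1+Y'$ satisfy $(Y_1+Y')^D=0$, so its points at infinity satisfy $(Y')^D=0$. Its dimension is therefore at most $\dim(\mathfrak z\cap\mathfrak u)$, which is the dimension of the fibre of $\mathcal C_D$ over $X$. It follows that $\dim V_\tau\le\dim\mathcal C'$, where
$$\mathcal C'=\{(X,Y)\in\mathcal C_D: X\in X_0+\mathfrak n\}.$$

The variety $\mathcal C'$ is the fibre over $X_0$ of the map $\mathcal C_D\to\mathfrak u/\mathfrak n$ sending $(X,Y)$ to $X$. This map is equivariant for the Borel subgroup. The orbit of $X_0$ is dense in $\mathfrak u/\mathfrak n$, since $X_0$ is regular nilpotent in each diagonal block. Thus
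$$\dim\mathcal C'+\binom D2-\dim\mathfrak n\le\dim\mathcal C_D,$$
which proves (12).

Now apply the virtual Poincaré polynomial to (11). It sends $\mathbb L$ to $v^2$. It sends a variety of dimension $d$ to a polynomial of degree $2d$, whose leading coefficient counts the components of dimension $d$. By (12), no power above $v^{2\delta_D}$ occurs on the right of (11). This gives the dimension bound.

Taking the coefficient of $v^{2\delta_D}$ gives
$$\sum_n\nu_D(n)z^n=\sum_\tau c_\tau G_\tau(z),$$
where $c_\tau$ counts the components of $V_\tau$ of dimension $\dim U_\tau+\delta_D$. By Lemma 4, this is a rational function of negative degree with denominator $(z)_D$. So $\nu_D$ is a quasi-polynomial for all $n\ge0$.

As in (a), the numerator takes the value $c_{\tau_0}=c_D$ at $z=1$. The leading polar term there is $c_D/\big(D!\,(1-z)^D\big)$. All other poles have order at most $\lfloor D/2\rfloor$. The asymptotic formula follows.

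**(c)** For $r=1$ the argument only involves ideals of $A$, and (6) is the Chinese remainder theorem. Lemma 6 and Steps 1–3 of Proposition 7 hold over $\mathbb F_q$ without change. They show directly that a stratum has $q^n|V_\tau(\mathbb F_q)|/|U_\tau(\mathbb F_q)|$ points.

The ideals of $\mathbb F_q[[x,y]]$ have generating function $\prod_j(1-q^{j-1}t^j)^{-1}$ [Lu]. So (11) holds for point counts. By Lemma 4,
$$P^{(q)}(t)=(qt)_D\prod_{j\ge1}(1-q^{j-1}t^j)\sum_nN_n(q)t^n$$
is a polynomial in $t$ of degree at most $\binom D2$. As in (a),
$$P^{(q)}(q^{-1})=\frac{|\mathcal C_D(\mathbb F_q)|}{|\mathrm{UT}_D(\mathbb F_q)|}.$$
The map $(X,Y)\mapsto(1+X,1+Y)$ identifies $\mathcal C_D(\mathbb F_q)$ with the set of commuting pairs in $\mathrm{UT}_D(\mathbb F_q)$. By Burnside's lemma, the right side is the number of conjugacy classes.

The left side involves only the $N_n(q)$ with $n\le\binom D2$. Under the hypothesis it is given by an element of $\mathbb Z[q,q^{-1}]$. It is an integer for all prime powers $q$, so no negative powers of $q$ occur. This completes the proof of Theorem 3. ∎

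## 7. An example: gap three

By Theorem 1, four classes determine $P_{1,(3)}$. The formula for $Z_1$ and [FGLR, Theorem A] give
$$\begin{aligned}
[S_p^{[0,3]}]&=1+\mathbb L+\mathbb L^2,\\
[S_p^{[1,4]}]&=1+\mathbb L+2\mathbb L^2+\mathbb L^3,\\
[S_p^{[2,5]}]&=1+2\mathbb L+3\mathbb L^2+4\mathbb L^3+2\mathbb L^4,\\
[S_p^{[3,6]}]&=1+2\mathbb L+4\mathbb L^2+6\mathbb L^3+7\mathbb L^4+3\mathbb L^5.
\end{aligned}$$
Multiplying their series by $(\mathbb Lt)_3/Z_1(t)$ modulo $t^4$, we obtain
$$\sum_{n\ge0}[S_p^{[n,n+3]}]t^n=\frac{1+\mathbb L+\mathbb L^2-\mathbb Lt-\mathbb L^2t^2}{(1-\mathbb Lt)(1-\mathbb L^2t^2)(1-\mathbb L^3t^3)}\prod_{j\ge1}\frac1{1-\mathbb L^{j-1}t^j}.$$
In particular $S_p^{[n,n+3]}$ has dimension $n+2$, and its top-dimensional components are as many as the partitions of $n$ into parts of size at most $3$.

There are two checks. At $\mathbb L=1$ the numerator is $3-t-t^2$, as found in [FGLR]. At $t=\mathbb L^{-1}$ it is $\mathbb L^2+\mathbb L-1$, which matches the class number $q^2+q-1$ of $\mathrm{UT}_3(\mathbb F_q)$.

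## References

[BB] M. Boos, M. Bulois, *Parabolic conjugation and commuting varieties*, arXiv:1606.08840.

[BE] M. Bulois, L. Evain, *Nested punctual Hilbert schemes and commuting varieties of parabolic subalgebras*, J. Lie Theory 26 (2016).

[Bo] D. Boccalini, *Homology of the three flag Hilbert scheme*, arXiv:1609.05005.

[Ch] J. Cheah, *Cellular decompositions for nested Hilbert schemes of points*, Pacific J. Math. 183 (1998).

[CV] A. Conca, G. Valla, *Canonical Hilbert–Burch matrices for ideals of $k[x,y]$*, Michigan Math. J. 57 (2008).

[ES] G. Ellingsrud, S. A. Strømme, *On the homology of the Hilbert scheme of points in the plane*, Invent. Math. 87 (1987); *On a cell decomposition of the Hilbert scheme of points in the plane*, Invent. Math. 91 (1988).

[FGLR] N. Fasola, M. Graffeo, D. Lewański, A. T. Ricolfi, *Invariants of nested Hilbert and Quot schemes on surfaces*, arXiv:2503.14175.

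[Gö] L. Göttsche, *On the motive of the Hilbert scheme of points on a surface*, Math. Res. Lett. 8 (2001).

[Hi] G. Higman, *Enumerating $p$-groups. I*, Proc. London Math. Soc. 10 (1960).

[La] H. Lange, *Universal families of extensions*, J. Algebra 83 (1983).

[Lu] G. Lustig, *Über die Zetafunktion einer arithmetischen Mannigfaltigkeit*, Math. Nachr. 14 (1955).

[Mo] S. Mozgovoy, *Motivic classes of Quot-schemes on surfaces*, arXiv:1911.07561.

[NS] J. Nicaise, J. Sebag, *The Grothendieck ring of varieties*, in London Math. Soc. Lecture Note Ser. 383 (2011).

[Ro] M. Rosenlicht, *Some basic theorems on algebraic groups*, Amer. J. Math. 78 (1956); *A remark on quotient spaces*, An. Acad. Brasil. Ci. 35 (1963).

[Yo] K. Yoshioka, *The Betti numbers of the moduli space of stable sheaves of rank 2 on $\mathbb P^2$*, J. Reine Angew. Math. 453 (1994).
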